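\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\li}{\lambda_{\inf}}

\title{The exact range of Wiener's lemma for covariance operators\\ of nonstationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary time series with summable autocovariances and a positive spectral density has a summable inverse covariance and summable autoregressive coefficients. We determine exactly when this remains true without stationarity. Suppose that the covariance operator of a multivariate time series is bounded below, and that its rows are uniformly summable against a nondecreasing weight $v$. We prove that the rows of the inverse are always summable if and only if
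\[
\int^{\infty}\frac{\log v(x)}{x(\log x)^2}\,dx=\infty .
\]
If the integral converges, as it does for every power of the logarithm, then for each $q<2$ there is a univariate moving average for which no row of the inverse, and no sequence of autoregressive coefficients, belongs to $\ell_q$. If it diverges, one summable matrix dominates the inverses of all principal submatrices, with a bound that does not depend on the dimension. The same integral governs, from above and from below, how this bound grows with the condition number. We deduce Baxter's inequality in its stationary form, and a characterisation of the inverse-closed weighted Schur algebras with log-concave weights. Finally, we show that local stationarity removes the threshold: uniform summability, at any rate, is then enough for smoothness to pass from the covariance to its inverse, to the autoregressive coefficients and to the partial covariances.
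\end{abstract}

\section{Introduction}

Short memory is usually expressed by the absolute summability of the covariances. For a stationary time series whose spectral density is bounded away from zero, this condition supports a large theory. By Wiener's lemma the inverse covariances are summable too. So are the autoregressive and moving average coefficients, and Baxter's inequality controls the error made by an autoregression of finite order \citep{baxter,cheng}. These facts are basic to linear prediction and to the autoregressive sieve bootstrap \citep{kpp,meyer}.

For a nonstationary $p$-dimensional series $\{X_t\}_{t\in\Z}$, the object to be inverted is the infinite matrix $\B C=(C_{t,\tau})$, where $C_{t,\tau}=\cov[X_t,X_\tau]$. Its inverse $\B D$ determines the graphical model of the series \citep{basu}, and the inverses of its submatrices determine the linear predictors. \citet{ks} showed that if $\B C$ is bounded below and $\|C_{t,\tau}\|_2=O(|t-\tau|^{-\kappa})$ with $\kappa>1$, then $\B D$ decays with exponent $\kappa-1$, up to logarithms, with constants free of $p$. From this they derived an autoregressive representation, a Baxter-type bound for $\kappa>5/2$, and a theory of local stationarity for $\kappa>3$. \citet{dz} obtained related results for univariate series. Krampe and Subba Rao contrast their bound on each entry with the summability conditions under which the stationary theory works without loss.

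For a nonstationary series, the summability condition reads
\begin{equation}\label{eq:intro}
\sup_{t}\sum_{\tau}v(|t-\tau|)\,\|C_{t,\tau}\|_2<\infty ,
\end{equation}
where $v$ is a nondecreasing weight. It is much weaker than a summable bound on each lag, because the lags at which dependence occurs may move with $t$. Under stationarity the choice $v\equiv1$ suffices. Our question is which weights suffice in general.

Part of the answer is known from operator theory. If the lags are bounded separately, so that $\sum_r\sup_t\|C_{t,t+r}\|_2<\infty$, then Wiener's lemma holds with no weight \citep{gkw,bask90}. Polynomial decay of the entries is inherited with the same exponent \citep{jaffard,bask90}, so the loss from $\kappa$ to $\kappa-1$ mentioned above can be avoided. Condition \eqref{eq:intro} defines the weighted Schur algebra, and here the picture has been incomplete. Summability passes to the inverse when $v(x)\geq c x^{a}$ for some $a>0$ \citep{barnes,gl,sun}, also for operator-valued entries \citep{kb}. It need not pass to the inverse when $v\equiv1$ \citep{tessera11}. We know of no earlier result that decides the question for the unbounded weights that grow more slowly than every power. In particular, it was not clear whether it is enough for the rows to have uniformly small tails.

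We show that this is not enough, and we find the exact condition. It is
\begin{equation}\label{eq:W}
\int_e^{\infty}\frac{\log v(x)}{x(\log x)^2}\,dx=\infty. \tag{W}
\end{equation}
No regularity of $v$ is needed beyond monotonicity. Condition \eqref{eq:W} holds for $v(x)=\exp(\log x/\log\log x)$. It fails for $v(x)=\exp(\log x/(\log\log x)^{1+\epsilon})$ and for every power of $\log x$.

In Section \ref{sec:inverse} we prove that \eqref{eq:W} is necessary and sufficient. When it fails, the inverse can be almost as poorly localised as square summability permits. When it holds, we obtain a bound that is free of $p$ and that covers all conditioning sets at once. We also show that the integral in \eqref{eq:W} governs the size of the best bound, and we characterise the log-concave weights that are themselves inherited by the inverse. In Section \ref{sec:var} we deduce the autoregressive and Wold representations and Baxter's inequality.

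In Section \ref{sec:LS} we turn to locally stationary series. We show that the obstruction of Section \ref{sec:2} cannot occur when the covariance varies slowly enough. Smoothness then passes to the inverse, the predictors and the partial covariances under uniform summability alone. All proofs are in the Appendix.

\section{Summability of the inverse covariance}\label{sec:2}

\subsection{Notation and assumptions}

All time series have mean zero. We write $\|\cdot\|_2$ for the operator norm, both for $p\times p$ matrices and for block matrices $\B A=(A_{t,\tau};t,\tau\in\Z)$ acting on $\ell_2(\Z;\R^p)$. A \emph{weight} is a nondecreasing function $v:[0,\infty)\to[1,\infty)$ with $v(0)=1$. Let
\[
\|\B A\|_v=\max\Big\{\sup_t\sum_\tau v(|t-\tau|)\|A_{t,\tau}\|_2,\ \sup_\tau\sum_t v(|t-\tau|)\|A_{t,\tau}\|_2\Big\}.
\]
When $v\equiv1$ we write $\|\B A\|_{\cS}$. This is the Schur norm. It is submultiplicative, and $\|\B A\|_2\leq\|\B A\|_\cS$.

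\begin{assumption}\label{ass}
There are a weight $v$ and constants $\li>0$ and $K<\infty$ such that
\begin{itemize}
\item[(i)] $\B C\succeq\li\B I$;
\item[(ii)] $\|\B C\|_v\leq K$.
\end{itemize}
\end{assumption}

The spectrum of $\B C$ then lies in $[\li,K]$. Throughout, $\cK$ denotes a constant that depends only on $v$, $K$ and $\li$, and that may change from line to line. It never depends on $p$.

For $S\subset\Z\times\{1,\dots,p\}$, let $\B C_S$ be the covariance of the variables $X_t^{(a)}$ with $(t,a)\in S$. Let $\B C_S^{-1}$ be its inverse, extended by zeros to a full block matrix. A set of times is identified with the set of all components at those times. We define the \emph{envelope} $\B E=(E_{t,\tau})$ by
\[
E_{t,\tau}=\sup_S\big\|[\B C_S^{-1}]_{t,\tau}\big\|_2 .
\]
In particular $\|D_{t,\tau}\|_2\leq E_{t,\tau}$. The projections of $X_t$ onto its infinite past and onto its last $d$ values are written
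\begin{equation}\label{eq:AR}
X_t=\sum_{j\geq1}\Phi_{t,j}X_{t-j}+\varepsilon_t,\qquad
X_t=\sum_{j=1}^d\Phi_{t,d,j}X_{t-j}+\varepsilon_{t,d},
\end{equation}
and $\Sigma_t=\var[\varepsilon_t]$. Under Assumption \ref{ass} the first series converges in mean square.

\subsection{The inverse covariance}\label{sec:inverse}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $v$ be a weight.
\begin{itemize}
\item[(i)] If \eqref{eq:W} holds, then every time series that satisfies Assumption \ref{ass} has
\[
\|\B D\|_\cS\leq\|\B E\|_\cS\leq\cK .
\]
\item[(ii)] Suppose that \eqref{eq:W} fails, and let $0<q<2$ and $\delta>0$. Then there are an integer $b$ and a univariate Gaussian time series that satisfies Assumption \ref{ass} and has the following properties. The spectrum of $\B C$ lies in $[1-\delta,1+\delta]$, each $X_t$ is correlated with at most $b+1$ other variables, and
\[
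\sum_\tau|D_{t,\tau}|^q=\infty\quad\text{and}\quad\sum_{j\geq1}|\Phi_{t,j}|^q=\infty\qquad\text{for every }t\in\Z .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is proved in Appendix \ref{app:upper} and part (ii) in Appendix \ref{app:lower}.
\end{proof}

The rows of $\B D$ and the sequences $\{\Phi_{t,j}\}_j$ of a univariate series are always square summable. So the range $q<2$ in (ii) cannot be enlarged. In the example, the optimal forecast has no bound in terms of $\sup_s|X_s|$, although the series is a sparse moving average whose covariance is close to that of white noise.

\begin{remark}[The example is almost periodic]\label{rem:periodic}
If $v$ is unbounded, the covariance in (ii) is a limit, in the Schur norm, of banded periodic covariances with spectrum in $[1-\delta,1+\delta]$. Thus there is a real symmetric matrix in the Schur-norm closure of the banded matrices that is invertible on $\ell_2$ but not on $\ell_1$.
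\end{remark}

Theorem \ref{thm:main} has a quantitative form. Define
\[
I_v(L,x)=\int_L^x\frac{\log\min\{v(y),y\}}{y(\log y)^2}\,dy .
\]
Condition \eqref{eq:W} is equivalent to $I_v(L,\infty)=\infty$ for any $L>1$. This is clear if $v(y)<y$ for all large $y$. Otherwise there are arbitrarily large $y$ with $v(y)\geq y$. Each of them gives $I_v(y,y^2)\geq1/2$, and both integrals diverge.

\begin{theorem}[Dependence on the condition number]\label{thm:const}
Let $v$ be a weight, let $L\geq2^{16}$, and let $x\geq L$ be an integer.
\begin{itemize}
\item[(i)] If $I_v(L,x)\geq20$, then every time series that satisfies Assumption \ref{ass} with $K/\li\leq L$ has $K\|\B E\|_\cS\leq x$.
\item[(ii)] If $I_v(L,x)\leq1/32$, then some univariate time series satisfies Assumption \ref{ass} with $K/\li\leq L$ and has $K\|\B D\|_\cS\geq x^{1/32}$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendices \ref{app:upper} and \ref{app:lower}.
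\end{proof}

In words, the worst-case norm of the inverse is, up to a fixed power, the point $x$ at which $I_v(L,x)$ reaches a constant. We have not determined the best numerical constants in this statement.

\begin{example}[Power weights and slower weights]
Let $v(x)=(1+x)^a$ with $0<a\leq1/2$. Then $I_v(L,x)$ lies between $a\log(\log x/\log L)$ and twice this quantity. The worst-case value of $K\|\B D\|_\cS$ therefore lies between
\[
\big\lfloor L^{\exp(1/(64a))}\big\rfloor^{1/32}\quad\text{and}\quad\big\lceil L^{\exp(20/a)}\big\rceil .
\]
It is polynomial in $L$, uniformly in $p$, and the degree must grow exponentially in $1/a$. If instead $\log v(x)=o(\log x)$, then $I_v(L,L^k)\to0$ as $L\to\infty$ for every $k$. No polynomial bound is then possible, even when \eqref{eq:W} holds.
\end{example}

We next ask whether the inverse inherits the weight itself.

\begin{theorem}\label{thm:weight}
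Let $v$ be a weight such that $\log v$ is concave. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{eq:W} holds and $x^{-1}\log v(x)\to0$ as $x\to\infty$.
\item[(b)] Assumption \ref{ass} implies $\|\B E\|_v\leq\cK$.
\item[(c)] For univariate series, Assumption \ref{ass} implies $\|\B D\|_v<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:weight}.
\end{proof}

\begin{remark}[Weighted Schur algebras]
When $\log v$ is concave, the matrices with $\|\B A\|_v<\infty$ form a Banach algebra. The proof of Theorem \ref{thm:weight} applies to any positive invertible element of it, and $\B A^{-1}=(\B A^*\B A)^{-1}\B A^*$. Hence this algebra is inverse-closed in the bounded operators on $\ell_2(\Z)$ if and only if (a) holds. \citet{gl} proved inverse-closedness under the second condition in (a) together with $v(x)\geq cx^a$. Condition \eqref{eq:W} is the exact replacement for that growth assumption.
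\end{remark}

We now describe the two proofs and their antecedents. The upper bound passes from the operator norm to the Schur norm through a scale of intermediate norms, indexed by $\sigma\in[0,1]$. For a matrix of bandwidth $m$, a step of size $1/\log m$ along the scale costs a constant factor. Each such factor must be paid for by a larger bandwidth, and \eqref{eq:W} says that the steps have infinite total length. Small steps between $\ell_q$ spaces were used for polynomial decay by \citet{abk} and \citet{tessera10}, and interpolation of Banach algebras was used by \citet{sw}. Approximation by banded matrices goes back to \citet{demko} and is also the method of \citet{ks}. Bounds on the norm of the inverse in other matrix algebras are given by \citet{gk} and \citet{ss}.

The counterexample is a fast Hadamard transform, arranged recursively along the time axis as in \citet{frigo}. Its long connections must be weak, but any path through it uses few of them. Placing rare small factors in this way is the idea behind Kakutani's weighted shift \citep[see][]{rickart}. The gain from the Hadamard matrices exceeds the loss from the long connections precisely when \eqref{eq:W} fails.

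\subsection{Vector autoregressive representation and Baxter's inequality}\label{sec:var}

The predictors at different times and of different orders come from different submatrices of $\B C$. The envelope controls all of them together.

\begin{theorem}\label{thm:var}
Suppose that Assumption \ref{ass} and \eqref{eq:W} hold. Let $v_0\equiv1$. If $\log v$ is concave and $x^{-1}\log v(x)\to0$, one may also take $v_0=v$. Then $X_t=\varepsilon_t+\sum_{j\geq1}\Psi_{t,j}\varepsilon_{t-j}$ for some matrices $\Psi_{t,j}$, and
\begin{equation}\label{eq:coef}
\sup_t\sum_{j\geq1}v_0(j)\Big(\|\Phi_{t,j}\|_2+\sup_{d\geq j}\|\Phi_{t,d,j}\|_2+\|\Psi_{t,j}\|_2\Big)\leq\cK .
\end{equation}
Moreover, for all $t\in\Z$ and all $d\geq1$,
\begin{equation}\label{eq:baxter}
\sum_{j=1}^dv_0(j)\|\Phi_{t,d,j}-\Phi_{t,j}\|_2\leq\cK\sum_{j>d}v_0(j)\|\Phi_{t,j}\|_2 .
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:var}.
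\end{proof}

Inequality \eqref{eq:baxter} has the same form as the stationary inequality of \citet{cheng} and \citet{meyer}. It holds for every order $d$, with a constant free of $p$. Taking $d=j$ in \eqref{eq:coef} shows that the partial autoregression matrices $\Phi_{t,j,j}$ are summable. By Theorem \ref{thm:main}(ii), condition \eqref{eq:W} is necessary for \eqref{eq:coef}. Qualitative results on the decay of triangular factors of scalar matrices are given by \citet{ksw}.

\section{Locally stationary time series}\label{sec:LS}

The covariance in Theorem \ref{thm:main}(ii) changes abruptly from one row to the next. In this section we show that slow variation, in the sense of \citet{dahlhaus}, restores the stationary theory for every unbounded weight.

\subsection{Assumptions}

For each $N$ let $\{X_{t,N}\}_{t\in\Z}$ be a time series with covariance $\B C^{(N)}$. For each $u\in\R$ let $\{C_r(u)\}_r$ be a stationary autocovariance, and put $\B C(u)=(C_{t-\tau}(u))$.

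\begin{assumption}\label{ass:LS}
There are an unbounded weight $v$ and constants $\li>0$ and $K<\infty$ such that, for all $u,u'\in\R$,
\begin{itemize}
\item[(i)] $\sum_rC_r(u)e^{ir\omega}\succeq\li I_p$ for all $\omega$;
\item[(ii)] $\sum_rv(|r|)\|C_r(u)\|_2\leq K$;
\item[(iii)] $\sum_r\|C_r(u)-C_r(u')\|_2\leq K|u-u'|$, and
\[
a_N:=\sup_t\sum_\tau\|C^{(N)}_{t,\tau}-C_{t-\tau}(t/N)\|_2\to0 .
\]
\end{itemize}
\end{assumption}

Condition \eqref{eq:W} is not assumed. The existence of an unbounded weight in (ii) is equivalent to summability uniformly in $u$. The approximation errors below are measured by
\[
\epsilon_N=a_N+\sup_u\sum_r\min\{|r|/N,1\}\,\|C_r(u)\|_2 ,
\]
which tends to zero.

\subsection{Locally stationary approximations of the inverse covariance}

\begin{theorem}\label{thm:LS}
Suppose that Assumption \ref{ass:LS} holds. There is a constant $\cK$ such that, whenever $\epsilon_N\leq1/\cK$, we have $\B C^{(N)}\succeq\cK^{-1}\B I$ and, for every set $S$ and all $t$, $u$ and $u'$,
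\begin{align}
\|(\B C_S^{(N)})^{-1}\|_\cS+\|\B C_S(u)^{-1}\|_\cS&\leq\cK,\label{eq:LS0}\\
\sum_\tau\big\|[(\B C_S^{(N)})^{-1}-\B C_S(t/N)^{-1}]_{t,\tau}\big\|_2&\leq\cK\epsilon_N,\label{eq:LS1}\\
\|\B C_S(u)^{-1}-\B C_S(u')^{-1}\|_\cS&\leq\cK|u-u'|.\label{eq:LS2}
\end{align}
\end{theorem}
\begin{proof}
See Appendix \ref{app:LS}.
\end{proof}

Let $\Phi_j(u)$ and $\Sigma(u)$ be the autoregressive coefficients and the innovation variance belonging to $\B C(u)$.

\begin{corollary}\label{cor:LS}
Under the conditions of Theorem \ref{thm:LS},
\[
\|\Sigma_t^{(N)}-\Sigma(t/N)\|_2+\sum_{j\geq1}\|\Phi^{(N)}_{t,j}-\Phi_j(t/N)\|_2\leq\cK\epsilon_N ,
\]
and $\Sigma(\cdot)$ and $\{\Phi_j(\cdot)\}_j$ are Lipschitz with constant $\cK$ in the same norm. The same bounds hold for the predictors of order $d$, uniformly in $d$.
\end{corollary}
\begin{proof}
See Appendix \ref{app:LS}.
\end{proof}

The conditions in Assumption 3.1 of \citet{ks} imply Assumption \ref{ass:LS} for every $\kappa>1$. They give $\epsilon_N=O(N^{-1})$ if $\kappa>2$, and $\epsilon_N=O(N^{1-\kappa})$ if $1<\kappa<2$. The corresponding results in that paper are bounds on individual entries and assume $\kappa>3$.

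\subsection{The partial covariance}

The residuals of the series after projection onto the variables in $S$ have covariance
\[
\B\Gamma_S=\B C-\B C\B C_S^{-1}\B C .
\]
If $S$ consists of all components other than $a$ and $b$, at all times, then $\B\Gamma_S$ contains the partial covariances of components $a$ and $b$. Under Assumption \ref{ass} and \eqref{eq:W}, Theorem \ref{thm:main} gives $\sup_S\|\B\Gamma_S\|_\cS\leq\cK$. In the locally stationary setting we have the following.

\begin{theorem}\label{thm:partial}
Under the conditions of Theorem \ref{thm:LS}, for every set $S$ and all $t$, $u$ and $u'$,
\[
\sum_\tau\big\|[\B\Gamma_S^{(N)}-\B\Gamma_S(t/N)]_{t,\tau}\big\|_2\leq\cK\epsilon_N,
\qquad
\|\B\Gamma_S(u)-\B\Gamma_S(u')\|_\cS\leq\cK|u-u'| .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{app:LS}.
\end{proof}

\appendix

\section{Notation and background results}

This appendix reduces bounds on the envelope to bounds on a single inverse, and introduces the intermediate norms. Appendix \ref{app:B} proves the results of Section \ref{sec:2}, and Appendix \ref{app:LS} those of Section \ref{sec:LS}.

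From now on the entries of a block matrix may be bounded operators on an arbitrary Hilbert space, which we complexify when necessary. We write $\B M_\omega=\operatorname{diag}(e^{it\omega})_{t\in\Z}$. Let $\B P_S$ be the coordinate projection onto $S$, and put
\begin{equation}\label{eq:pad}
\B C^S=\B P_S\B C\B P_S+\li(\B I-\B P_S),
\quad\text{so that}\quad
(\B C^S)^{-1}=\B C_S^{-1}+\li^{-1}(\B I-\B P_S).
\end{equation}

\begin{lemma}\label{lem:sum}
Suppose that Assumption \ref{ass} holds. There is a self-adjoint block matrix $\widehat{\B C}$ with $\widehat{\B C}\succeq\li\B I$ such that, for all $t$ and $\tau$,
\[
\|\widehat C_{t,\tau}\|_2\leq\|C_{t,\tau}\|_2\quad\text{and}\quad E_{t,\tau}\leq\|[\widehat{\B C}^{-1}]_{t,\tau}\|_2 .
\]
\end{lemma}
\begin{proof}
We have $\B C^S\succeq\li\B I$. Also $\|C^S_{t,\tau}\|_2\leq\|C_{t,\tau}\|_2$; on the diagonal this uses $\li\leq\|C_{t,t}\|_2$. Let $\widehat C_{t,\tau}=\bigoplus_SC^S_{t,\tau}$, acting on the Hilbert direct sum of one copy of $\R^p$ for each $S$. The inverse of $\widehat{\B C}$ has entries $\bigoplus_S[(\B C^S)^{-1}]_{t,\tau}$. The norm of a direct sum is the supremum of the norms, and $\B C_S^{-1}=\B P_S(\B C^S)^{-1}\B P_S$. Both inequalities follow.
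\end{proof}

For $0\leq\sigma\leq1$ and $\|\B A\|_\cS<\infty$, let $g_\sigma(\B A)=\|\B A\|_\cS^{1-\sigma}\|\B A\|_2^{\sigma}$. For a bounded operator $\B A$ define
\[
N_\sigma(\B A)=\inf\Big\{\sum_ig_\sigma(\B A_i):\ \B A=\sum_i\B A_i,\ \|\B A_i\|_\cS<\infty\Big\},
\]
where the series are countable and converge in operator norm. Since $\|\B A\|_2\leq g_\sigma(\B A)\leq\|\B A\|_\cS$, we have
\[
\|\B A\|_2\leq N_\sigma(\B A)\leq\|\B A\|_\cS,\qquad N_0(\B A)=\|\B A\|_\cS .
\]
The functional $N_\sigma$ is countably subadditive by construction. It is submultiplicative because $g_\sigma$ is. The Neumann series therefore gives
\begin{equation}\label{eq:neumann}
N_\sigma(\B A^{-1})\leq Y\ \text{ and }\ \|\B B\|_\cS\leq\frac1{2Y}
\quad\Longrightarrow\quad N_\sigma\big((\B A+\B B)^{-1}\big)\leq2Y .
\end{equation}

\begin{lemma}\label{lem:step}
Let $L\geq1$ and let $m\geq4L$ be an integer. Suppose that $\B A$ is self-adjoint, that $(2L)^{-1}\B I\preceq\B A\preceq\B I$, and that $A_{t,\tau}=0$ for $|t-\tau|>m$. Then $\|\B A^{-1}\|_\cS<\infty$. Moreover, if $0\leq\sigma'\leq\sigma\leq1$ and $\sigma-\sigma'\leq1/(4\log m)$, then
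\[
N_{\sigma'}(\B A^{-1})\leq9N_\sigma(\B A^{-1})+1 .
\]
\end{lemma}
\begin{proof}
We have $\B A^{-1}=\sum_{k\geq0}(\B I-\B A)^k$. The $k$th term has norm at most $(1-1/(2L))^k$ and bandwidth $km$. Hence
\begin{equation}\label{eq:decay}
\|[\B A^{-1}]_{t,\tau}\|_2\leq2L\exp\{-|t-\tau|/(2Lm)\},
\end{equation}
which proves the first claim.

Let $F_n$ be the map that multiplies entry $(t,\tau)$ of a matrix by $(1-|t-\tau|/n)_+$. Then $F_n\B B$ is the average of $\B M_\omega\B B\B M_\omega^*$ against the Fej\'er kernel, so $\|F_n\B B\|_2\leq\|\B B\|_2$. Let $n=m^3$ and $V=2F_{2n}-F_n$. The multiplier of $V$ takes values in $[0,1]$. It equals $1$ for $|t-\tau|\leq n$ and vanishes for $|t-\tau|\geq2n$. Consequently
\[
\|V\B B\|_2\leq3\|\B B\|_2,\qquad\|V\B B\|_\cS\leq\|\B B\|_\cS,\qquad\|V\B B\|_\cS\leq4n\|\B B\|_2 .
\]
Since $4n\leq m^4$, these bounds give
\[
g_{\sigma'}(V\B B)=\|V\B B\|_\cS^{1-\sigma}\,\|V\B B\|_\cS^{\sigma-\sigma'}\,\|V\B B\|_2^{\sigma'}
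\leq3(4n)^{\sigma-\sigma'}g_\sigma(\B B)\leq3e\,g_\sigma(\B B).
\]
Applying this to each term of a decomposition of $\B A^{-1}$ yields $N_{\sigma'}(V\B A^{-1})\leq9N_\sigma(\B A^{-1})$. Finally, by \eqref{eq:decay} and $m\geq4L$,
\[
\|\B A^{-1}-V\B A^{-1}\|_\cS\leq4L\sum_{r>n}e^{-r/(2Lm)}\leq8L^2m\,e^{-m^2/(2L)}\leq\tfrac12m^3e^{-2m}\leq1 .\qedhere
\]
\end{proof}

\section{Proofs of results in Section \ref{sec:2}}\label{app:B}

\subsection{The upper bounds}\label{app:upper}

\begin{proof}[Proof of Theorem \ref{thm:const}(i)]
By Lemma \ref{lem:sum} and scaling, it suffices to show the following. If $\B C$ is a self-adjoint block matrix with $\|\B C\|_v\leq1$ and $\B C\succeq L^{-1}\B I$, then $\|\B C^{-1}\|_\cS\leq x$.

\emph{Choice of bandwidths.} Put $h(y)=\min\{v(y),y\}$ and $Y_j=2L\cdot20^j$. Let $J$ be the largest $j\geq0$ with $2Y_j\leq h(x)$, and $J=-1$ if there is none. For $0\leq j\leq J$, let $m_j$ be the least positive integer with $h(m_j)\geq2Y_j$. The $m_j$ are nondecreasing, and $m_j\geq4L$.

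Let $L\leq y\leq x$, and let $k$ be the number of $j\in\{1,\dots,J\}$ with $m_j\leq\lceil y\rceil$. Then $h(y)\leq h(\lceil y\rceil)<2Y_{k+1}$. Thus
\[
\log h(y)\leq\log(80L)+\log20\sum_{j=1}^J\mathbf 1\{y>m_j-1\}.
\]
We integrate this against $dy/(y(\log y)^2)$ and use $L\geq2^{16}$ to obtain
\[
20\leq I_v(L,x)\leq\frac{\log(80L)}{\log L}+\sum_{j=1}^J\frac{\log20}{\log(m_j-1)}\leq2+\sum_{j=1}^J\frac4{\log m_j}.
\]
It follows that $J\geq1$, and that the numbers
\[
\sigma_j=\Big(1-\sum_{i=1}^j\frac1{4\log m_i}\Big)_+
\]
satisfy $\sigma_0=1$ and $\sigma_J=0$.

\emph{The induction.} Let $\B C_j$ be obtained from $\B C$ by deleting the entries with $|t-\tau|>m_j$. Then
\begin{equation}\label{eq:trunc}
\|\B C_{j+1}-\B C_j\|_\cS\leq\|\B C-\B C_j\|_\cS\leq\frac1{v(m_j)}\leq\frac1{2Y_j},
\end{equation}
where the first inequality is for $j<J$. In particular $\B C_j\succeq(2L)^{-1}\B I$. Also $\|\B C_j\|_2\leq\|\B C\|_\cS\leq1$. So Lemma \ref{lem:step} applies to $\B C_j$ with $m=m_j$.

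We claim that $N_{\sigma_j}(\B C_j^{-1})\leq Y_j$ for $0\leq j\leq J$. For $j=0$ we have $N_1(\B C_0^{-1})\leq\|\B C_0^{-1}\|_2\leq2L$. Suppose that the claim holds for some $j<J$. By \eqref{eq:neumann} and \eqref{eq:trunc}, $N_{\sigma_j}(\B C_{j+1}^{-1})\leq2Y_j$. Lemma \ref{lem:step} then gives
\[
N_{\sigma_{j+1}}(\B C_{j+1}^{-1})\leq18Y_j+1\leq Y_{j+1},
\]
which proves the claim. Since $\sigma_J=0$, one more use of \eqref{eq:neumann} and \eqref{eq:trunc} gives $\|\B C^{-1}\|_\cS\leq2Y_J\leq h(x)\leq x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $L=\max\{K/\li,2^{16}\}$. By \eqref{eq:W} there is an integer $x$, depending only on $v$ and $L$, with $I_v(L,x)\geq20$. Now apply Theorem \ref{thm:const}(i).
\end{proof}

\subsection{The lower bounds}\label{app:lower}

Fix $\theta\in(0,1/2]$ and a power of two $b\geq2$. Let $H$ be a $b\times b$ orthogonal matrix with entries $\pm b^{-1/2}$, for example a normalised Walsh--Hadamard matrix. Put
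\[
w_j=b^{2^j}\quad(j\geq0),\qquad c_j=\theta/v(w_{j+1})\quad(j\geq1).
\]
A \emph{network of level $j$} is an interval of $2^{j+1}w_j$ consecutive integers, together with weighted arrows that point forward in time. It has $w_j$ \emph{inputs} and $w_j$ \emph{outputs}, each numbered in order of time. The definition is recursive.
\begin{itemize}
\item At level $0$, the first $b$ points are the inputs and the last $b$ points are the outputs. There is an arrow of weight $\theta H_{i',i}$ from input $i$ to output $i'$.
\item At level $j+1$, we place $2w_j$ networks of level $j$ side by side, in the order
\[
F_1,\dots,F_{w_j},F'_1,\dots,F'_{w_j}.
\]
For each pair $(i,i')$ we add an arrow of weight $c_{j+1}$ from output $i'$ of $F_i$ to input $i$ of $F'_{i'}$. We call it a \emph{link of level $j+1$}. The inputs of the new network are those of the $F_i$, and its outputs are those of the $F'_{i'}$.
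\end{itemize}
Since $2^{j+1}\leq w_j$, a network of level $j$ has length at most $w_{j+1}$.

We cover $\Z$ in one of two ways. In the \emph{periodic arrangement of level $J$}, we tile $\Z$ with networks of level $J$. In the \emph{nested arrangement}, we take networks $G_0\subset G_1\subset\cdots$ such that $G_j$ has level $j$ and is the member $F'_1$ of $G_{j+1}$. These intervals grow in both directions, so their union is $\Z$.

In either case let $T_{t,s}$ be the weight of the arrow from $s$ to $t$, and zero if there is none. The matrix $\B T$ is strictly lower triangular. With independent standard normal variables $\varepsilon_t$, define
\[
X_t=\varepsilon_t-\sum_{s<t}T_{t,s}\varepsilon_s,\qquad\text{so that}\qquad\B C=(\B I-\B T)(\B I-\B T)^\top .
\]

\begin{lemma}\label{lem:net}
In either arrangement the following hold.
\begin{itemize}
\item[(a)] $\|\B T\|_2\leq\theta$, so the spectrum of $\B C$ lies in $[(1-\theta)^2,(1+\theta)^2]$. Each row of $\B C$ has at most $b+1$ nonzero entries off the diagonal, and
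\[
\|\B C\|_v\leq1+\theta+\theta^2+\theta\sqrt b\,v(b^2).
\]
\item[(b)] With $\B A=(\B I-\B T)^{-1}$ we have $\Phi_{t,j}=-A_{t,t-j}$.
\item[(c)] Let $G$ be a tile of the periodic arrangement, or one of the $G_j$ of the nested arrangement, and let $t\in G$. Then $|D_{t,\tau}|\geq|A_{t,\tau}|$ for every input $\tau$ of $G$, and $A_{t,\tau}\neq0$ for at least one such $\tau$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Every integer is an input or an output of exactly one network of level $0$. Such an input receives at most one link and sends none. Such an output sends at most one link and receives none. Together with the orthogonality of $H$, this shows that the rows of $\B T$ are orthogonal and have norm at most $\theta$. Hence $\B T\B T^\top$ is diagonal with entries at most $\theta^2$, and
\[
\B C=\B I+\B T\B T^\top-\B T-\B T^\top .
\]
Off the diagonal, a row of $\B C$ has $b$ entries of size $\theta b^{-1/2}$, at distance less than $2b\leq b^2$. It has at most one further entry, coming from a link. If that link has level $j$, the entry has size $c_j$ and lies at distance less than $w_{j+1}$. The bound on $\|\B C\|_v$ follows.

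(b) The matrices $\B I-\B T$ and $\B A=\sum_k\B T^k$ are bounded and lower triangular, with unit diagonal. So $\{X_s\}_{s\leq t}$ and $\{\varepsilon_s\}_{s\leq t}$ span the same closed space for every $t$. The $\varepsilon_t$ are therefore the innovations, and $\varepsilon_t=\sum_\tau A_{t,\tau}X_\tau$.

(c) By induction, a network of level $j$ splits into $2^{j+1}$ \emph{layers} of $w_j$ points. The first layer consists of the inputs and the last of the outputs. Every arrow within the network goes from one layer to the next, and the matrix of weights between consecutive layers is a positive multiple of an orthogonal matrix. Indeed, at level $j+1$ each such matrix is either a direct sum of identical matrices from level $j$, or $c_{j+1}$ times a permutation matrix.

No arrow leaves $G$. In the nested arrangement this is because each $G_i$ lies in the second half of $G_{i+1}$. Let $\tau$ be an input of $G$, and suppose that $t$ lies $\ell$ layers after the inputs. Then $A_{t,\tau}=[\B T^\ell]_{t,\tau}$. This is nonzero for some $\tau$, because the map between the two layers is invertible. On the layer of $t$, the operator $\B T^k$ is $\gamma_k$ times an isometry, where $\gamma_k\geq0$ and $\gamma_0=1$. Since $\B D=\B A^\top\B A$, and vectors supported on different layers are orthogonal,
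\[
D_{t,\tau}=\langle\B Ae_t,\B Ae_\tau\rangle=\sum_{k\geq0}\langle\B T^ke_t,\B T^{k}\B T^{\ell}e_\tau\rangle=\Big(\sum_{k\geq0}\gamma_k^2\Big)A_{t,\tau}.\qedhere
\]
\end{proof}

The entry $A_{t,\tau}$ is the sum, over all paths from $\tau$ to $t$, of the product of the weights along the path. In a network of level $j+1$, every path from $F_i$ to $F'_{i'}$ uses the single link between them. So if $\tau\in F_i$ and $t\in F'_{i'}$, and this link goes from $s$ to $s'$, then
\begin{equation}\label{eq:factor}
A_{t,\tau}=A_{t,s'}\,c_{j+1}\,A_{s,\tau}.
\end{equation}
It follows that $|A_{t,\tau}|=\mu_j$ for every input $\tau$ and every output $t$ of a network of level $j$, where
\[
\mu_0=\theta b^{-1/2},\qquad\mu_{j+1}=c_{j+1}\mu_j^2 .
\]

\begin{lemma}\label{lem:mu}
Let $0\leq J\leq\infty$, and suppose that $I_v(w_1,w_{J+2})\leq\eta<1/2$, where $w_\infty=\infty$. Put $\epsilon=4\eta+2\log(1/\theta)/\log b$. Then $v(b^2)\leq b^{4\eta}$, and for all finite $j\leq J$,
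\[
\mu_j\geq w_j^{-1/2-\epsilon},\qquad c_j\geq w_j^{-\epsilon}\quad(j\geq1).
\]
\end{lemma}
\begin{proof}
Let $\rho_i=\log\min\{v(w_{i+1}),w_{i+1}\}$ for finite $i\leq J$. By monotonicity,
\[
I_v(w_{i+1},w_{i+2})\geq\rho_i\Big(\frac1{\log w_{i+1}}-\frac1{\log w_{i+2}}\Big)=\frac{\rho_i}{2^{i+2}\log b}.
\]
In particular $\rho_i\leq2\eta\log w_{i+1}<\log w_{i+1}$, so $\rho_i=\log v(w_{i+1})$. Summing over $i$ gives
\[
\sum_{i=0}^J2^{-i}\log v(w_{i+1})\leq4\eta\log b .
\]
The term $i=0$ gives the bound on $v(b^2)$, and the term $i=j$ gives the bound on $c_j$. Finally,
\[
2^{-j}\log\mu_j=\log\mu_0+\sum_{i=1}^j2^{-i}\log c_i\geq-\tfrac12\log b-2\log(1/\theta)-4\eta\log b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose $\theta$ so small that $(1\pm\theta)^2\in[1-\delta,1+\delta]$. Since \eqref{eq:W} fails, $I_v(b^2,\infty)\to0$ as $b\to\infty$. We may therefore choose $b$ so large that Lemma \ref{lem:mu} applies with $J=\infty$ and
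\[
\alpha:=1-q(1/2+3\epsilon)>0 .
\]
Take the nested arrangement. Lemma \ref{lem:net}(a) gives Assumption \ref{ass} and the claims about the spectrum and the number of correlations.

Fix $t$. For all large $j$ we have $t\in G_j$, and we let $u_j$ be the sum of $|A_{t,\tau}|^q$ over the inputs $\tau$ of $G_j$. By Lemma \ref{lem:net}(c), $u_j>0$. Within $G_{j+1}$, input $i$ of $G_j=F_1'$ receives a link from an output of $F_i$, and $F_i$ has $w_j$ inputs. So \eqref{eq:factor} and Lemma \ref{lem:mu} give
\[
u_{j+1}=u_j\,w_j\,(c_{j+1}\mu_j)^q\geq u_j\,w_j^{\alpha},
\]
where we used $w_{j+1}=w_j^2$. Hence $u_j\to\infty$. By Lemma \ref{lem:net}(b) and (c), both series in the theorem diverge.
\end{proof}

To verify Remark \ref{rem:periodic}, delete all links of level greater than $J$. This leaves a periodic arrangement of level $J$, and changes $\B C$ by at most $2c_{J+1}$ in the Schur norm. If $v$ is unbounded, then $c_{J+1}\to0$. If $\B C$ were invertible on $\ell_1$, the columns of $\B D$ would lie in $\ell_1$, and for $q=1$ they do not.

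\begin{proof}[Proof of Theorem \ref{thm:const}(ii)]
If $x<L^4$, take white noise with variance $1/L$, and $K=1$. Otherwise let $b$ be the largest power of two not exceeding $L$. Then $b\geq2^{16}$, $w_1\geq L$ and $w_2\leq x$. Let $J\geq0$ be maximal with $w_{J+2}\leq x$, and take the periodic arrangement of level $J$ with $\theta=1/2$. Lemma \ref{lem:mu} applies with $\eta=1/32$ and $\epsilon\leq1/4$. By Lemma \ref{lem:net}(a),
\[
\B C\succeq\tfrac14\B I,\qquad\|\B C\|_v\leq\tfrac74+\tfrac12b^{5/8}\leq b/4 .
\]
So Assumption \ref{ass} holds with $\li=1/4$ and $K=b/4\geq1$, and $K/\li\leq L$. If $t$ is an output of a tile, Lemma \ref{lem:net}(c) gives
\[
\sum_\tau|D_{t,\tau}|\geq w_J\mu_J\geq w_J^{1/4}\geq x^{1/32},
\]
because $x<w_{J+3}=w_J^8$.
\end{proof}

\subsection{Inheritance of the weight}\label{app:weight}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Write $\rho=\log v$. Clearly (b) implies (c). If \eqref{eq:W} fails, then (c) fails by Theorem \ref{thm:main}(ii). By concavity, $\rho(x)/x$ decreases to a limit $a\geq0$. If $a>0$, then $v(x)\geq e^{ax}$. The series $X_t=\varepsilon_t-e^{-a}\varepsilon_{t-1}$ has $D_{t,\tau}=e^{-a|t-\tau|}/(1-e^{-2a})$, so again (c) fails. Thus (c) implies (a).

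Now assume (a). We use the conjugation argument of \citet{ct}. Let $\widehat{\B C}$ be as in Lemma \ref{lem:sum}, and let $\widehat{\B D}$ be its inverse. By Appendix \ref{app:upper}, $\|\widehat{\B D}\|_\cS\leq M$ for a constant $M\geq1/K$ that depends only on $v$, $K$ and $\li$. Put $R=\log(2MK)$.

By \eqref{eq:W}, $v$ is unbounded, so there is $x_1>0$ with $\rho(x_1)\geq R+1$. Choose $\eta>0$ with $e^{\eta x_1}-1\leq e^{-R}$. The concave function $\rho(x)-R-\eta x$ is positive at $x_1$ and tends to $-\infty$. Let $x_0>x_1$ be its largest zero, and define
\[
\phi(x)=\eta x\quad(x\leq x_0),\qquad\phi(x)=\rho(x)-R\quad(x\geq x_0).
\]
The right derivative of $\rho$ at $x_0$ is at most $\eta$. So $\phi$ is concave and nondecreasing with $\phi(0)=0$, and hence it is subadditive. We have $\phi\leq\rho-R$ on $[x_1,\infty)$, and $e^\phi-1\leq e^{-R}$ on $[0,x_1]$. Therefore
\begin{equation}\label{eq:phi}
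e^{\phi}-1\leq e^{-R}v\qquad\text{and}\qquad e^{\phi}\geq v/v(x_0)\qquad\text{on }[0,\infty).
\end{equation}

Fix $t$ and $k>0$. Let $\B W$ be diagonal with entries $W_s=\exp(\min\{\phi(|s-t|),k\})$. Subadditivity gives $|W_s/W_\tau-1|\leq e^{\phi(|s-\tau|)}-1$. By \eqref{eq:phi},
\[
\|\B W\widehat{\B C}\B W^{-1}-\widehat{\B C}\|_\cS\leq e^{-R}K=\frac1{2M}.
\]
So \eqref{eq:neumann} gives $\|\B W\widehat{\B D}\B W^{-1}\|_\cS\leq2M$. We take column $t$, note that $W_t=1$, and let $k\to\infty$. With \eqref{eq:phi} this yields
\[
\sum_sv(|s-t|)\|\widehat D_{s,t}\|_2\leq2Mv(x_0).
\]
Since $\widehat{\B D}$ is self-adjoint and dominates $\B E$, this proves (b).
\end{proof}

\subsection{The autoregressive representation}\label{app:var}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Theorems \ref{thm:main} and \ref{thm:weight}, $\|\B E\|_{v_0}\leq\cK$. The norm $\|\cdot\|_{v_0}$ is submultiplicative, because $\log v_0$ is subadditive.

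Let $S=(-\infty,t]$ and $Z_t=\sum_\tau[\B C_S^{-1}]_{t,\tau}X_\tau$. Then $\cov[Z_t,X_s]$ is zero for $s<t$ and equals $I_p$ for $s=t$. Hence $Z_t=\Sigma_t^{-1}\varepsilon_t$, and
\begin{equation}\label{eq:Phi}
\Sigma_t=\big([\B C_S^{-1}]_{t,t}\big)^{-1},\qquad\Phi_{t,j}=-\Sigma_t[\B C_S^{-1}]_{t,t-j},\qquad\|\Sigma_t\|_2\leq\|C_{t,t}\|_2 .
\end{equation}
The same formulae hold for the predictor of order $d$, with $S=[t-d,t]$. So $\|\Phi_{t,j}\|_2$ and $\|\Phi_{t,d,j}\|_2$ are at most $KE_{t,t-j}$.

The map $(a_t)\mapsto\sum_ta_t^\top X_t$ is an isomorphism from $\ell_2(\Z;\R^p)$ onto the closed span of the series. The intersection of the past spaces is therefore trivial, and the Wold expansion holds. For $s=t-j$ its coefficients satisfy
\[
\Psi_{t,j}=\cov[X_t,Z_s]=\sum_\tau C_{t,\tau}[\B C_{(-\infty,s]}^{-1}]_{\tau,s},\qquad\|\Psi_{t,j}\|_2\leq\sum_\tau\|C_{t,\tau}\|_2E_{\tau,s}.
\]
This proves \eqref{eq:coef}.

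Finally, let $S=[t-d,t-1]$, and project the first equation in \eqref{eq:AR} onto the variables in $S$. For $1\leq i\leq d$ this gives
\[
\Phi_{t,d,i}-\Phi_{t,i}=\sum_{j>d}\Phi_{t,j}[\B C\B C_S^{-1}]_{t-j,t-i}.
\]
We have $\|\B C\B C_S^{-1}\|_\cS\leq\cK$, and $v_0(i)\leq v_0(j)$ for $i\leq d<j$. Summing over $i$ gives \eqref{eq:baxter}.
\end{proof}

\section{Proofs of results in Section \ref{sec:LS}}\label{app:LS}

We need Wiener's lemma for matrices that are bounded lag by lag, with a uniform constant. Such a result is due to \citet{bask97}. We include the short proof, by localisation in frequency.

\begin{lemma}\label{lem:bask}
Let $v$ be an unbounded weight. Suppose that $\B A\succeq\li\B I$ and
\[
\sum_rv(|r|)\sup_t\|A_{t,t-r}\|_2\leq K .
\]
Then $\|\B A^{-1}\|_\cS\leq\cK$.
\end{lemma}
\begin{proof}
Let $\cW$ be the Banach algebra of operator-valued functions $F(\omega)=\sum_rF_re^{ir\omega}$, with norm $\|F\|_\cW=\sum_r\|F_r\|_2$. Take $F(\omega)=\B M_\omega\B A\B M_\omega^*$. Then $F_r$ is the $r$th diagonal of $\B A$, and $\|F_r\|_2=\sup_t\|A_{t,t-r}\|_2$. Also $F(\omega)^{-1}=\B M_\omega\B A^{-1}\B M_\omega^*$ has norm at most $1/\li$, and $\|\B A^{-1}\|_\cS\leq\|F^{-1}\|_\cW$.

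For $0<h\leq\pi$ let $\Lambda_h(\omega)=(1-|\omega|/h)_+$ on $[-\pi,\pi]$, extended periodically. Its Fourier coefficients are $(h/2\pi)\psi(hk/2)$, where $\psi(x)=(\sin x/x)^2$ is nonnegative and of bounded variation. So $\|\Lambda_h\|_\cW=1$ and $\|(e^{i\omega}-1)\Lambda_h\|_\cW\leq c_0h$ for an absolute constant $c_0$.

Let $h=2\pi/J$ with an integer $J\geq4$, and let $\chi=2\Lambda_{2h}-\Lambda_h$. Then $\chi=1$ on $[-h,h]$, and
\[
\|(e^{ir\omega}-1)\chi\|_\cW\leq\min\{6,5c_0h|r|\}.
\]
For every $\omega_0$ it follows that
\[
\big\|\chi(\cdot-\omega_0)\big(F-F(\omega_0)\big)\big\|_\cW\leq K\sup_r\frac{\min\{6,5c_0h|r|\}}{v(|r|)} .
\]
As $v$ is unbounded, the right side is at most $\li/2$ for some $J$ that depends only on $v$, $K$ and $\li$. The function
\[
F^{\omega_0}=F(\omega_0)+\chi(\cdot-\omega_0)\big(F-F(\omega_0)\big)
\]
then has an inverse in $\cW$ of norm at most $2/\li$. It equals $F$ on the support of $\Lambda_h(\cdot-\omega_0)$. The functions $\Lambda_h(\cdot-jh)$, $1\leq j\leq J$, sum to one. Hence
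\[
F^{-1}=\sum_{j=1}^J\Lambda_h(\cdot-jh)(F^{jh})^{-1},\qquad\|F^{-1}\|_\cW\leq2J/\li .\qedhere
\]
\end{proof}

In the remaining proofs we write $d_N(t,\tau)=\min\{|t-\tau|/N,1\}$, which is a metric on $\Z$, and
\[
|\B A|=\sup_t\sum_\tau\|A_{t,\tau}\|_2,\qquad\delta(\B A)=\sup_t\sum_\tau d_N(t,\tau)\|A_{t,\tau}\|_2 .
\]
The \emph{mass} of a row is the sum of the norms of its entries. The norm $|\cdot|$ is submultiplicative. If $\B A$, $\B B$ and, for the second inequality, $\B A^{-1}$ have finite Schur norm, then
\begin{equation}\label{eq:leibniz}
\delta(\B A\B B)\leq\delta(\B A)|\B B|+|\B A|\delta(\B B),\qquad\delta(\B A^{-1})\leq|\B A^{-1}|^2\delta(\B A).
\end{equation}
The first inequality follows from the triangle inequality for $d_N$. For the second, fix $t$ and let $\B U=\operatorname{diag}(d_N(t,\tau))_\tau$. Row $t$ of
\[
\B A^{-1}\B U-\B U\B A^{-1}=\B A^{-1}(\B U\B A-\B A\B U)\B A^{-1}
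\]
has entries $d_N(t,\tau)[\B A^{-1}]_{t,\tau}$, and $|\B U\B A-\B A\B U|\leq\delta(\B A)$.

\begin{proof}[Proof of Theorem \ref{thm:LS}]
Fix $S$. Let $\B B=(\B C^{(N)})^S$ and $\B B(u)=\B C(u)^S$ be defined as in \eqref{eq:pad}, and let $\B G(u)=\B B(u)^{-1}$. By Assumption \ref{ass:LS}(i) and (ii), Lemma \ref{lem:bask} applies to $\B B(u)$. Together with \eqref{eq:leibniz} it gives
\begin{equation}\label{eq:G}
\|\B G(u)\|_\cS\leq\cK,\qquad\delta(\B G(u))\leq\cK\epsilon_N .
\end{equation}
The identity $\B G(u)-\B G(u')=\B G(u)(\B B(u')-\B B(u))\B G(u')$ and Assumption \ref{ass:LS}(iii) now give \eqref{eq:LS2}.

By Assumption \ref{ass:LS}(ii) and (iii), row $s$ of $\B C^{(N)}-\B C(t/N)$ has mass at most
\begin{equation}\label{eq:row}
a_N+2Kd_N(s,t).
\end{equation}
The same is true of $\B B-\B B(t/N)$. Define $\B Q$ by $Q_{t,\tau}=G_{t,\tau}(t/N)$, so that $|\B Q|\leq\cK$, and put $\B R=\B Q\B B-\B I$. Row $t$ of $\B R$ is row $t$ of $\B G(t/N)(\B B-\B B(t/N))$. By \eqref{eq:G} and \eqref{eq:row}, $|\B R|\leq\cK\epsilon_N$.

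Suppose that this bound is at most $1/2$. Then $\B Q'=(\B I+\B R)^{-1}\B Q$ satisfies
\[
\B Q'\B B=\B I,\qquad|\B Q'|\leq\cK,\qquad|\B Q'-\B Q|\leq\cK\epsilon_N .
\]
Since $\B B$ is symmetric, $\B B\B Q'^\top=\B I$. The sums defining $\B Q'\B B\B Q'^\top$ converge absolutely, so $\B Q'=\B Q'^\top$. Thus $\B Q'=\B B^{-1}$ and $\|\B B^{-1}\|_\cS\leq\cK$. By \eqref{eq:pad}, this proves \eqref{eq:LS0} and \eqref{eq:LS1}. Taking $S=\Z$ shows that the positive semidefinite operator $\B C^{(N)}$ has an inverse of norm at most $\cK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LS}]
Use \eqref{eq:Phi} with $S=(-\infty,t]$ or $S=[t-d,t]$. The innovation variances have norm at most $K+a_N$. Therefore the identity $\Sigma-\Sigma'=\Sigma(\Sigma'^{-1}-\Sigma^{-1})\Sigma'$, with \eqref{eq:LS1} or \eqref{eq:LS2}, gives the bounds for the variances. The bounds for the coefficients then follow from \eqref{eq:Phi} and \eqref{eq:LS0}--\eqref{eq:LS2}.
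\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
The Lipschitz bound follows from \eqref{eq:LS0}, \eqref{eq:LS2} and Assumption \ref{ass:LS}. For the other bound, fix $t$ and put $u=t/N$. Write
\[
\B C=\B C^{(N)},\qquad\B H=(\B C_S^{(N)})^{-1},\qquad\B C_0=\B C(u),\qquad\B H_0=\B C_S(u)^{-1}.
\]
By \eqref{eq:row}, \eqref{eq:LS0}, \eqref{eq:LS1} and \eqref{eq:LS2}, row $s$ of $\B C-\B C_0$ and row $s$ of $\B H-\B H_0$ have mass at most $\cK(\epsilon_N+d_N(s,t))$. Now
\[
\B C\B H\B C-\B C_0\B H_0\B C_0=(\B C-\B C_0)\B H\B C+\B C_0(\B H-\B H_0)\B C+\B C_0\B H_0(\B C-\B C_0).
\]
The factors to the left of the differences are $\B I$, $\B C_0$ and $\B C_0\B H_0$. By \eqref{eq:leibniz} and \eqref{eq:G}, each of them satisfies $|\cdot|\leq\cK$ and $\delta(\cdot)\leq\cK\epsilon_N$. The factors to the right satisfy $|\cdot|\leq\cK$. So row $t$ of each of the three terms has mass at most $\cK\epsilon_N$. Row $t$ of $\B C-\B C_0$ has mass at most $a_N$, and the result follows.
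\end{proof}

\end{document}
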